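# Best low-rank approximation of spiked random tensors with arbitrary components

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the maximum likelihood estimator of an asymmetric order-$d$ spiked tensor whose signal has any fixed rank and arbitrary, possibly correlated, components. The dimensions grow proportionally and the signal-to-noise ratio is of order one. For the canonical polyadic, Tucker and other bounded-rank formats, we describe the estimator by a deterministic problem of fixed dimension, in which the noise is replaced by a sum of nuclear norms. This problem gives the limiting error if and only if one of its minimizers satisfies an explicit stability inequality. The inequality holds for well-specified signals above an explicit strength. No assumption is made on the critical points of the random problem. The limits solve matrix Dyson equations, which reduce in rank one to the equations of Seddik, Guillaud and Couillet, and which can be inverted to estimate the signal's core and the alignments consistently. The description extends to heteroscedastic and Kronecker-correlated noise.

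**Notations:** $\|\cdot\|$, $\|\cdot\|_{\rm op}$ and $\|\cdot\|_*$ are the Frobenius, operator and nuclear norms. $A_{(k)}$ is the mode-$k$ unfolding of a tensor $A$, and the ranks of the unfoldings form its multilinear rank. $(\otimes_k M_k)A$ applies $M_k$ in each mode $k$, while $M^{[k]}A$ applies $M_k$ in mode $k$ only. The Hadamard product is $\circ$, and $\preceq$ is the positive semidefinite (psd) order, applied entry by entry to tuples of matrices. $K$ denotes constants independent of $N$.

## 1. Introduction

Tensor decompositions serve to separate several latent components at once, and these components are rarely orthogonal. A standard model for this task is

$$T=S+W\in\mathbb R^{n_1\times\cdots\times n_d},\qquad N=\sum_k n_k,\qquad n_k/N\to c_k\in(0,1),\tag{1}$$

where $d\ge2$ and $W$ has i.i.d. $\mathcal N(0,1/N)$ entries. The signal $S$ is a fixed core tensor placed in subspaces $E_k\subset\mathbb R^{n_k}$ of fixed dimensions. For example, $S=\sum_{i\le s}\beta_i\,x_i^{(1)}\otimes\cdots\otimes x_i^{(d)}$, with any fixed weights and inner products. The maximum likelihood (ML) estimator is a best approximation of $T$ in a prescribed low-rank format.

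For a rank-one signal, Seddik, Guillaud and Couillet [18] obtained the limiting singular value and alignments from a block matrix of contractions of $T$. They followed the approach of [9] to symmetric tensors, for which the ML problem was solved in [12]. Their result assumes a sequence of informative critical points whose singular value converges outside the limiting spectrum. They discuss higher rank for orthogonal components, and leave arbitrary components and correlated noise open.

Later work has treated correlated components through deflation [19], through unfoldings at much larger signal strength [13], and through the Bayesian mutual information [6]. The closest work is that of Qi and Decurninge [17]. They derive limiting equations and a debiased estimator of the weights from the critical-point conditions of the symmetric multi-spiked model. To our knowledge, the limit of the global optimum for correlated components has not been determined.

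The problem is also the ground state of a non-convex spherical spin glass with matrix-valued overlaps. Free energies of such models were recently expressed as variational problems over paths [4, 5]. For scalar overlaps, Huang and Sellke [11] identified the regime in which the landscape is trivial. We obtain an explicit finite-dimensional formula for matrix overlaps, with its exact domain of validity, by a proof that does not use these results.

**Main contributions.** Let $P_k^\perp$ project onto $E_k^\perp$. We show that minimizing $\|T-A\|^2$ over a low-rank format is described by minimizing

$$L(A)=\|A-S\|^2-2\sum_{k=1}^d\sqrt{c_k}\,\|P_k^\perp A_{(k)}\|_*\tag{2}$$

over the same format. By rotation invariance, this is a problem of fixed dimension.

- The optimal value converges to $\min L$ if and only if $L$ has a *stable* minimizer. The estimator then converges to the set of stable minimizers (Theorem 2).
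- Every stable strict local minimizer of $L$ produces a local optimum of the likelihood. In rank one, this supplies the branch assumed in [18].
- The minimizers solve closed matrix equations (Theorem 3), which can be inverted from the data (Corollary 1).
- For the classical tensor of de Silva and Lim that has no best rank-two approximation, high-dimensional noise creates one (Corollary 2).
- The description holds for noise with a block variance profile or a Kronecker covariance (Theorem 4).

Section 2 introduces two Gaussian tools. Section 3 contains the main theorems, and Section 4 the limiting equations and their consequences. Section 5 treats correlated noise and Section 6 discusses what remains open. Proofs are in Appendix A.

## 2. Gaussian tools

### 2.1. Frames and profiles

In view of Section 5, we split each $\mathbb R^{n_k}$ into finitely many orthogonal blocks $\mathcal H_j$, with $\dim\mathcal H_j/N\to c_j>0$. The index $j$ runs over the blocks of all modes, and $k(j)$ is the mode of block $j$. For model (1) there is one block per mode, so $j=k$.

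Each $\mathcal H_j$ contains a deterministic subspace $E_j$ of fixed dimension. Fix integers $r_j$. A *frame* is a tuple $V=(V_j)$ of isometries $V_j:\mathbb R^{r_j}\to\mathcal H_j\ominus E_j$. A *profile* is a tensor

$$B\in\bigotimes_{k=1}^d\ \bigoplus_{k(j)=k}(E_j\oplus\mathbb R^{r_j}),$$

a space of fixed dimension. We call the summands $\mathbb R^{r_j}$ *free*. Applying $V_j$ to each free summand gives a tensor $B[V]\in\mathbb R^{n_1\times\cdots\times n_d}$. We use this notation also when the $V_j$ are not isometries.

The profile of $B[V]$ is unique up to the action of $\mathbb G=\prod_jO(r_j)$. It records the core of that tensor and its position relative to the $E_j$.

Let $B_j$ consist of the rows of $B_{(k(j))}$ in the free summand $j$, and put $\rho_j=B_jB_j^\top$. For a tuple $D=(D_j)$ of $r_j\times r_j$ matrices, $D^{[k]}$ acts in mode $k$ as $D_j$ on the free summands and as $0$ on the $E_j$. Operators attached to different modes commute.

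### 2.2. A comparison inequality

We use Talagrand's positivity principle in the following form.

**Lemma 1** ([15, Theorem 1]). *For every $\eta>0$ there is $v<\infty$ with the following property. On the unit sphere of any Euclidean space there is a random field $g$, a mixture of centered Gaussian fields of variance at most $v^2$, such that for every probability measure $\nu$ the normalized measure $\nu_g\propto e^g\nu$ satisfies $\mathbb E\,\nu_g^{\otimes2}\{z\cdot z'\le-\eta\}\le\eta$.*

The Sudakov–Fernique inequality does not apply directly to our problem, because the overlaps of two frames need not be symmetric. The next lemma shows that it is enough to compare increments at symmetric psd overlaps.

**Lemma 2.** *Let $\mathcal X_N$ be a set of at most $e^{KN}$ pairs $x=(\alpha,V)$, where $\alpha$ is a label and $V$ a frame. For $x,x'$ put $Q_j=V_j^\top V_j'$. Let $\Delta\ge0$ be a fixed continuous function on tuples of contractions, vanishing when all $Q_j$ are symmetric psd. If two centered Gaussian processes on $\mathcal X_N$ satisfy*

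$$N\,\mathbb E(h_1(x)-h_1(x'))^2\le N\,\mathbb E(h_2(x)-h_2(x'))^2+\Delta(Q),$$

*then $\mathbb E\max h_1\le\mathbb E\max h_2+o(1)$.*

*Proof.* See Appendix A.1.

The asymptotic symmetry of matrix overlaps is due to Panchenko [16], who derives it from ultrametricity. Here it follows from Lemma 1 alone. A different comparison argument for random matrices appears in [7].

### 2.3. A normal form for the noise

Given subspaces $L_j^t\subset\mathcal H_j$, write $L_k^t=\bigoplus_{k(j)=k}L_j^t$ and $\mathcal D_j^t=\bigotimes_{l\ne k(j)}L_l^t$. Let $P_t$ project onto the tensors having at least two indices outside the spaces $L_k^t$.

**Lemma 3.** *Let $L_j^0\subset\mathcal H_j$ be deterministic, of fixed dimension. There are random subspaces $L_j^0\subset L_j^1\subset\cdots$, of dimensions independent of $N$, and isometries $O_j$ mapping each $\mathcal D_j^t$ onto $L_j^{t+1}\ominus L_j^0$, such that for every fixed $t$*

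$$\Big\|W-\sum_j\sqrt{c_j}\,O_j^t-P_tW\Big\|\to0\quad\text{in probability}.\tag{3}$$

*Here $O_j^t$ is the restriction of $O_j$ to $\mathcal D_j^t$, viewed as a tensor. Moreover, $P_tW=P_tW'$ for a copy $W'$ of $W$ that is independent of the $L_j^0,\dots,L_j^{t+1}$ and the $O_j^t$.*

*Proof.* See Appendix A.2.

The proof uses Bolthausen's conditioning argument [3]. The $O_j$ play the role of the creation operators in Lehner's treatment of free semicircular matrices [14].

## 3. The asymmetric spiked tensor model of arbitrary rank

### 3.1. The noise along a profile

For a profile $B$, define

$$f_N(B)=\max_{V}\langle W,B[V]\rangle,\qquad \Psi(B)=\sum_j\sqrt{c_j}\,\|B_j\|_*=\sum_j\sqrt{c_j}\operatorname{tr}\rho_j^{1/2},$$

the maximum being over frames.

**Definition 1.** A profile $B$ is *stable* if, for all tuples $D$ of symmetric matrices,

$$\sum_{k\ne l}\langle D^{[k]}B,D^{[l]}B\rangle\le\sum_j\operatorname{tr}\big(\rho_j^{1/2}D_j\rho_j^{1/2}D_j\big).\tag{4}$$

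This is a matrix form of the de Almeida–Thouless condition [1]. Checking it amounts to computing one eigenvalue.

**Theorem 1.** *If $B$ is stable, then $f_N(B)\to\Psi(B)$ almost surely. Otherwise $\limsup f_N(B)<\Psi(B)$ almost surely.*

*Proof.* See Appendix A.3.

### 3.2. Asymptotic error and alignments

A *format* is a closed cone $\mathcal C\subset\mathbb R^{r_1\times\cdots\times r_d}$ that is invariant under all linear maps in each mode. A tensor of any size has this format if it equals $(\otimes_kU_k)C$ with $C\in\mathcal C$. One can always take the $U_k$ to be isometries, so these tensors form a closed set.

The whole space gives the Tucker format. The closure of the tensors of rank at most $r$ in $\mathbb R^{r\times\cdots\times r}$ gives the canonical polyadic (CP) format. Tensor trains and block-term decompositions are other examples.

Let $\mathcal B$ be the set of profiles of format $\mathcal C$. The tensors of format $\mathcal C$ in $\mathbb R^{n_1\times\cdots\times n_d}$ are exactly the $B[V]$ with $B\in\mathcal B$. Regard $S$ as a profile with no free part, so that (2) reads

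$$L(B)=\|B-S\|^2-2\Psi(B).$$

Let $\hat A$ be any best approximation of $T$ of format $\mathcal C$, and put $e_N=\|T-\hat A\|^2-\|T-S\|^2$. The signal itself need not have format $\mathcal C$.

**Theorem 2.** *The following statements hold almost surely.*

1. *If $L$ has a stable minimizer on $\mathcal B$, then $e_N\to\min_{\mathcal B}L$, and the distance from the profile of $\hat A$ to the set of stable minimizers tends to $0$.*
2. *If no minimizer is stable, then $\liminf e_N>\min_{\mathcal B}L$.*
3. *Let $B_*\in\mathcal B$ be stable, and suppose that $L(B)>L(B_*)$ for all $B\in\mathcal B$ near the orbit $\mathbb GB_*$ and not on it. Then for large $N$, $A\mapsto\|T-A\|$ has a local minimizer of format $\mathcal C$, whose profile converges to this orbit.*

*Proof.* See Appendix A.4.

The profile determines the error $\|\hat A-S\|$, the fitted core, and the angles between fitted and true subspaces. The next proposition shows that case 1 covers every sufficiently strong well-specified signal.

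**Proposition 1.** *Suppose that $S$ has format $\mathcal C$ and multilinear rank $(r_1,\dots,r_d)$, and let $r=\max r_k$. If the nonzero singular values of its unfoldings all exceed $2d\sqrt r$, then every minimizer of $L$ is stable and has multilinear rank $(r_1,\dots,r_d)$.*

*Proof.* See Appendix A.5.

**Remark 1.** Take the CP format with $d\ge3$. The sums of $r$ rank-one terms with linearly independent factors form a single $GL_r^d$-orbit in $\mathcal C$, which is open in its closure $\mathcal C$. If the stable minimizers in case 1 are of this kind, then so is $\hat A$ for large $N$. A best rank-$r$ approximation then exists, and the theorem describes its individual components.

## 4. Limiting equations

### 4.1. Matrix Dyson equations

For a core $C$ and a tuple $G=(G_k)$ of symmetric matrices, put

$$\Gamma_k=C_{(k)}C_{(k)}^\top,\qquad\mathcal S(G)_k=\sum_{l\ne k}c_l\,(G^{[l]}C)_{(k)}C_{(k)}^\top.$$

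**Theorem 3.** *Let $B=(\otimes_kU_k)C$ be a local minimizer of $L$ on $\mathcal B$, of multilinear rank $(r_1,\dots,r_d)$, with isometries $U_k$. Let $M_k$ be the part of $U_k$ in $E_k$. There are matrices $G_k\succ0$ such that*

$$G_k^{-1}=\Gamma_k-\mathcal S(G)_k,\tag{5}$$

$$M_k^\top M_k=I-c_kG_k\Gamma_kG_k,\qquad M_k=\big((\otimes_{l\ne k}M_l^\top)S\big)_{(k)}C_{(k)}^\top G_k.\tag{6}$$

*In the Tucker format, we also have*

$$C-\sum_kc_kG^{[k]}C=(\otimes_kM_k^\top)S.\tag{7}$$

*The profile is stable if and only if, for all symmetric $H_k$,*

$$\sum_kc_k\operatorname{tr}H_k\mathcal S(H)_k\le\sum_kc_k\operatorname{tr}\big(G_k^{-1}H_kG_k^{-1}H_k\big).\tag{8}$$

*In that case $G$ is the limit of the iteration $G_k\leftarrow(\Gamma_k-\mathcal S(G)_k)^{-1}$ started from $0$.*

*Proof.* See Appendix A.6.

For CP models it is more convenient to use factor matrices. Let $X_k$ be those of the signal and $F_k$ those of the minimizer, assumed of full column rank, with the weights absorbed. Put

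$$R_k=F_k^\top F_k,\quad \Theta_k=X_k^\top F_k,\quad \Gamma_k=\circ_{l\ne k}R_l,\quad \Omega_k=\circ_{l\ne k}\Theta_l.$$

In this basis, (5) and (6) become

$$G_k^{-1}=\Gamma_k-\sum_{l\ne k}c_l\,G_l\circ(\circ_{m\ne k,l}R_m),\qquad\Theta_k=X_k^\top X_k\,\Omega_kG_k,$$

$$R_k=G_k\big(\Omega_k^\top X_k^\top X_k\Omega_k+c_k\Gamma_k\big)G_k.\tag{9}$$

This is a closed system for the fitted weights, the fitted correlations and all the alignments.

### 4.2. Estimating the signal parameters

Equation (5) involves only the fitted core, which is observed. This gives a higher-rank version of the estimator of the signal strength in [18].

**Corollary 1.** *Take the Tucker format with $r_k=\dim E_k$. Suppose that every minimizer of $L$ has full multilinear rank, has invertible $M_k$, and satisfies (8) strictly for $H\ne0$. This holds under the hypotheses of Proposition 1.*

*Write $\hat A=(\otimes_k\hat U_k)\hat C$ with isometries $\hat U_k$. Compute $\hat G$ from $\hat C$ by the iteration of Theorem 3, and put $\hat J_k=I-c_k\hat G_k\hat\Gamma_k\hat G_k$. Then, almost surely,*

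$$\hat U_k^\top(I-P_k^\perp)\hat U_k-\hat J_k\to0,$$

*and $(\otimes_k\hat J_k^{-1/2})\big(\hat C-\sum_kc_k\hat G^{[k]}\hat C\big)$ converges to the core of $S$, up to orthogonal changes of basis.*

*Proof.* See Appendix A.7.

For $d\ge3$ and a CP signal with linearly independent factors, the core determines the weights and the correlations between components, up to order and signs.

### 4.3. Rank one and matrices

Let $S$ have rank one and norm $\beta$. Put $C=\lambda$, $g_k=-c_k\lambda G_k$ and $g=\sum g_k$. Then (5)–(7) read

$$g_k^2-(g+\lambda)g_k-c_k=0,\qquad M_k^2=1-g_k^2/c_k,\qquad\lambda+g=\beta\prod_kM_k,$$

which are the equations of [18, Theorem 8].

Minimizing $L$ amounts here to maximizing $\beta\prod M_k+\sum\sqrt{c_k}\,t_k$, where $t_k=(1-M_k^2)^{1/2}$. The critical points with all $M_k>0$ satisfy

$$t_k^{-1}-t_k=y/\sqrt{c_k},\qquad \beta=y\Big/\prod_kM_k,$$

for some $y>0$. Put $a(y)=\sum t_k^2/(1+t_k^2)$, which decreases from $d/2$ to $0$. Condition (8) is $a(y)\le1$. The Hessian in the variables $\log M_k$ is $y[\mathbf 1\mathbf 1^\top-\operatorname{diag}(1+t_k^{-2})]$, which is negative definite exactly when $a(y)<1$. Finally, $d\log\beta/d\log y=1-a(y)$.

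For $d\ge3$, Theorem 2(3) therefore gives an informative local optimum for every $\beta>\beta_s:=\min_y y/\prod M_k$. For cubic tensors of order three, $\beta_s=2/\sqrt3$, as in [18]. In that case Theorem 2(1) applies exactly when $\lambda\ge\sqrt3$, that is, when $\beta\ge4/3$. The stability criterion thus reaches well below the bound of Proposition 1.

For $d=2$ every profile is stable, as shown in Appendix A.3. Theorem 2(1) then holds at every signal strength, which covers the setting of the spiked matrix formulas of [2] for Gaussian noise.

### 4.4. Noise can restore well-posedness

De Silva and Lim [8] showed that

$$S_0=x_1\otimes x_2\otimes y_3+x_1\otimes y_2\otimes x_3+y_1\otimes x_2\otimes x_3$$

has no best rank-two approximation when $x_k$ and $y_k$ are linearly independent for each $k$. This tensor lies on the boundary between rank two and rank three. Our equations determine the side toward which the noise moves the estimate.

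**Corollary 2.** *Suppose that $\|x_k\|=1$ and $\sum_k\langle x_k,y_k\rangle\ne0$. For every sufficiently large fixed $\beta$, almost surely, $\beta S_0+W$ has a best rank-two approximation for all large $N$.*

*Proof.* See Appendix A.8.

## 5. Generalization to correlated noise

We now allow several blocks per mode, with $r_j=r_{k(j)}$. Let $\Lambda$ multiply each $\mathcal H_{j_1}\otimes\cdots\otimes\mathcal H_{j_d}$ by a fixed number in $[v_-,v_+]\subset(0,\infty)$, and consider

$$T=S+\Lambda W,$$

where $S$ is a fixed profile with no free part. This includes block variance profiles. It also includes covariances $\Sigma_1\otimes\cdots\otimes\Sigma_d/N$ in which each $\Sigma_k$ has finitely many eigenvalues, with multiplicities proportional to $N$. The operator $\Lambda$ acts on profiles in the same way.

**Theorem 4.** *Theorem 2 holds for the least-squares approximation of $S+\Lambda W$, with $L(B)=\|B-S\|^2-2\Psi(\Lambda B)$ and with the stability of $\Lambda B$ in place of that of $B$. Proposition 1 holds with the bound $2d\sqrt r\,v_+^2/v_-$.*

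*Proof.* See Appendices A.4 and A.5.

## 6. Discussion

The random matrix equations of [18] are the rank-one case of the stationarity conditions of (2), and inequality (4) decides exactly when the nuclear-norm formula holds.

Our results do not give the global optimum at every signal strength. If no minimizer of $L$ is stable, as is to be expected when some fitted components are too weak or superfluous, we prove that $\min L$ is not the limit but do not identify the limit. A stable local optimum may still be global in part of that regime. We also keep the ranks fixed, assume Gaussian noise, and make no claim about computing the estimator.

## Appendix A. Proofs

### A.1. Proof of Lemma 2

If $w\in\mathbb C\setminus[0,\infty)$, then $\operatorname{Re}w^p<0$ for some integer $p\ge1$. If a real matrix $Q$ is not symmetric psd, then $\zeta^*Q\zeta\notin[0,\infty)$ for some complex unit vector $\zeta$.

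Fix $\varepsilon>0$. By compactness of $\{\Delta\ge\varepsilon\}$, there are $\eta>0$ and finitely many triples $(j_i,\zeta_i,p_i)$, $i\le m$, such that

$$\Delta(Q)\ge\varepsilon\ \Longrightarrow\ \operatorname{Re}(\zeta_i^*Q_{j_i}\zeta_i)^{p_i}\le-\eta\ \text{ for some }i.$$

Decrease $\eta$ so that $m\eta\max\Delta\le\varepsilon$. View $z_i(x)=(V_{j_i}\zeta_i)^{\otimes p_i}$ as a real unit vector. Then $z_i(x)\cdot z_i(x')=\operatorname{Re}(\zeta_i^*Q_{j_i}\zeta_i)^{p_i}$.

Take $h_1,h_2$ independent, and let $g_1,\dots,g_m$ be independent fields from Lemma 1. For $b>0$ and $s\in[0,1]$, set

$$\varphi(s)=\frac1{bN}\,\mathbb E\log\sum_x\exp\Big(bN\big(\sqrt s\,h_1(x)+\sqrt{1-s}\,h_2(x)\big)+\sum_ig_i(z_i(x))\Big).$$

Gaussian integration by parts gives $\varphi'(s)\le\frac b4\mathbb E\langle\Delta(Q)\rangle_s$, where $\langle\cdot\rangle_s$ averages over two independent samples from the Gibbs measure. Apply Lemma 1 to each $g_i$, conditionally on all other randomness. This gives $\mathbb E\langle\Delta(Q)\rangle_s\le2\varepsilon$.

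By Jensen's inequality, the $g_i$ change $\varphi$ by at most $mv^2/(bN)$. Hence

$$\mathbb E\max h_1\le\mathbb E\max h_2+K/b+b\varepsilon/2+o(1).$$

Let $\varepsilon\to0$ and then $b\to\infty$. ∎

### A.2. Proof of Lemma 3

Put $\mathcal T_t=\ker P_t$, with $\mathcal T_{-1}=0$ and $\mathcal D_j^{-1}=0$. Assume inductively that the $L_j^t$ are determined by the projection of $W$ on $\mathcal T_{t-1}$, and that given this projection the rest of $W$ is isotropic Gaussian.

The space $\mathcal T_t\ominus\mathcal T_{t-1}$ is the orthogonal sum of a subspace of $\bigotimes_kL_k^t$ and of the spaces

$$(\mathcal H_j\ominus L_j^t)\otimes(\mathcal D_j^t\ominus\mathcal D_j^{t-1}).$$

The first has bounded dimension, so $W$ has norm $O(N^{-1/2})$ on it in probability. On the $j$-th of the others, $W$ is a Gaussian matrix with $c_jN+o(N)$ rows and boundedly many columns. It is therefore within $o(1)$ of $\sqrt{c_j}$ times its polar factor.

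Define $O_j$ on $\mathcal D_j^t\ominus\mathcal D_j^{t-1}$ as this polar factor, and add its range to $L_j^t$ to obtain $L_j^{t+1}$. Given the projection on $\mathcal T_t$, the remainder $P_tW$ is again isotropic Gaussian. This completes the induction, and summing over levels gives (3). Adding independent Gaussian noise on $\mathcal T_t$ to $P_tW$ gives $W'$. ∎

### A.3. Proof of Theorem 1

**Step 0: concentration.** The spectral norm of $W$ is bounded in expectation and with exponentially high probability [18, Lemma 4]. A tensor of bounded multilinear rank is a sum of boundedly many orthogonal rank-one tensors. Hence $\langle W,B[V]\rangle$ is Lipschitz in $(B,V)$ on bounded sets, with a constant that is bounded in the same two senses.

Put $f(B)=\limsup\mathbb Ef_N(B)$, a Lipschitz function of $B$. Gaussian concentration and a finite net of profiles show that, almost surely and uniformly on bounded sets,

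$$f_N(B)=\mathbb Ef_N(B)+o(1)\le f(B)+o(1).\tag{10}$$

**Step 1: upper bound.** Let $w_i(B)$ be the squared norm of the part of $B$ with exactly $i$ free indices. We claim that, for $y\in[0,1]$ and uniformly on bounded sets of profiles,

$$f(B)\le\Psi(B)-\frac y4\sum_{i\ge1}(i-2)\,w_i(B)+Ky^2.\tag{11}$$

In particular $f\le\Psi$. The argument is a form of Guerra's one-step bound [10].

We have $\langle B[V],B[V']\rangle=\xi(Q)$, where

$$\xi(Q)=\Big\langle B,\prod_k\big(1-(I-Q)^{[k]}\big)B\Big\rangle.$$

Scalar inequalities apply to commuting symmetric operators. For symmetric psd contractions $Q_j$, they give

$$\xi(Q)\ge\xi(0),\qquad\xi(I)-\xi(Q)\le\sum_j\operatorname{tr}\rho_j(I-Q_j).\tag{12}$$

Note that $\sum_j\operatorname{tr}\rho_j=\sum iw_i$, and put

$$\kappa=\sum_j\operatorname{tr}\rho_j-\xi(I)+\xi(0)=\sum_{i\ge1}(i-1)w_i.$$

For $y>0$, take $\lceil e^{N\kappa y^2/2}\rceil$ labels $\alpha$, with independent standard Gaussian scalars $\gamma_\alpha$ and matrices $G_j^\alpha$. Define

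$$h_1=\langle W,B[V]\rangle+\sqrt{\kappa/N}\,\gamma_\alpha,\qquad h_2=N^{-1/2}\sum_j\langle G_j^\alpha\rho_j^{1/2},V_j\rangle.$$

The difference of their squared increments, multiplied by $N$, is

- $2[\xi(I)-\xi(Q)-\sum\operatorname{tr}\rho_j(I-Q_j)]$ for equal labels;
- $2[\xi(0)-\xi(Q)]$ for distinct labels.

By (12), Lemma 2 applies on any net of frames of fixed mesh. Letting the mesh tend to $0$ gives $f(B)+\kappa y\le\limsup\mathbb E\max h_2$.

Let $\rho_{ja}$ be the eigenvalues of $\rho_j$. For each label, $\sqrt N\max_Vh_2\le\sum_{j,a}\sqrt{\rho_{ja}}\,\|u_{ja}\|$, where the $u_{ja}$ are independent standard Gaussian vectors in $\mathcal H_j\ominus E_j$. Laplace's method gives

$$\frac1N\log\mathbb E\,e^{y\sqrt{N\rho}\|u_{ja}\|}\to\sup_{\tau>0}\Big\{y\tau\sqrt{c_j\rho}-\frac{c_j}2(\tau^2-1-2\log\tau)\Big\}=y\sqrt{c_j\rho}+\frac{y^2\rho}4+O(y^3).$$

Bounding the maximum over labels by the sum of exponentials, we obtain

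$$\limsup\mathbb E\max h_2\le\frac{\kappa y}2+\Psi(B)+\frac y4\sum iw_i+Ky^2.$$

This proves (11) for $y>0$, and hence for $y=0$.

**Step 2: the stability operator.** Replacing $\mathbb R^{r_j}$ by the range of $\rho_j$ changes neither $f_N(B)$, nor $\Psi(B)$, nor stability. So assume $\rho_j\succ0$. With $k=k(j)$, define

$$\mathcal K(D)_j=\rho_j^{-1/2}\Big(\sum_{l\ne k}D^{[l]}B\Big)_jB_j^\top\rho_j^{-1/2}.$$

Define $\mathcal F(D)_j$ in the same way, with $1-\prod_{l\ne k}(1-D^{[l]})$ in place of $\sum_{l\ne k}D^{[l]}$. The map $\mathcal F$ is monotone and preserves $\{0\preceq D\preceq I\}$. For $0\preceq D\preceq\delta I$ with $\delta\le1$, scalar inequalities give

$$\max\{1/d,\,1-d\delta\}\,\mathcal K(D)\preceq\mathcal F(D)\preceq\mathcal K(D).\tag{13}$$

For the inner product $(D,D')=\sum_j\operatorname{tr}(\rho_j^{1/2}D_j\rho_j^{1/2}D_j')$, the map $\mathcal K$ is self-adjoint, and the left side of (4) equals $(D,\mathcal KD)$. Since $\mathcal K$ preserves the psd cone, its spectral radius is an eigenvalue with a psd eigenvector, by the Perron–Frobenius theorem. Thus $B$ is stable exactly when this radius is at most $1$.

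Let $Z_j(V)$ be the matrix obtained from $B_j^\top$ by applying $V$ in all modes other than $k(j)$. The projection of $B[V]_{(k(j))}$ on $\mathcal H_j\ominus E_j$ is $V_jZ_j(V)^\top$, and

$$\rho_j^{-1/2}Z_j(V)^\top Z_j(V)\rho_j^{-1/2}=I-\mathcal F(I-V^\top V)_j.\tag{14}$$

Apply Lemma 3 with $L_j^0\supset E_j$, and write $V^t_j$ for the projection of $V_j$ on $L_j^t$. The projection of $Z_j(V)$ on $\mathcal D_j^t$ is $Z_j(V^t)$. So (3) gives, uniformly over bounded $V$,

$$\langle W,B[V]\rangle=\sum_j\sqrt{c_j}\,\langle O_jZ_j(V^t),V_j\rangle+\langle W',P_tB[V]\rangle+o(1).\tag{15}$$

Here and in Steps 3 and 4, $o(1)$ is in probability.

**Step 3: stable profiles.** Fix $\theta\in(0,1)$. Let $m_j^0$ be $\sqrt\theta$ times a deterministic isometry into $\mathcal H_j\ominus E_j$, and let $L_j^0$ be spanned by its range and $E_j$. Define

$$m_j^{t+1}=m_j^0+\sqrt{1-\theta}\;O_jZ_j(m^t)\rho_j^{-1/2}.\tag{16}$$

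By induction, $m_j^t$ takes values in $L_j^t\ominus E_j$ and is the projection of $m_j^{t+1}$ on $L_j^t$. Put $D^t=I-(m^t)^\top m^t$. By (14) and (13),

$$D^{t+1}=(1-\theta)\mathcal F(D^t)\preceq(1-\theta)\mathcal K(D^t).$$

If $B$ is stable, it follows that $D^t\to0$. Since $P_tB[m^t]=0$, (15) and (16) give

$$\langle W,B[m^t]\rangle=(1-\theta)^{-1/2}\sum_j\sqrt{c_j}\operatorname{tr}\rho_j^{1/2}\big((1-\theta)I-D_j^t\big)+o(1).$$

Also, $m^t$ is within $K\|D^t\|$ of a frame. Letting $N\to\infty$, then $t\to\infty$, then $\theta\to0$, gives $\liminf\mathbb Ef_N(B)\ge\Psi(B)$. With (10) and (11), this proves the first assertion.

**Step 4: unstable profiles.** Use (16) with $\theta=0$ and $L_j^0=E_j$. Then $D^t=\mathcal F^t(I)$ decreases to a fixed point $D$ of $\mathcal F$. We first show that

$$\tau:=\max_{k<l<m}\langle B,D^{[k]}D^{[l]}D^{[m]}B\rangle>0,\tag{17}$$

where $\tau=0$ by convention if $d=2$.

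Take a nonzero $0\preceq P\preceq I$ with $\mathcal KP=\mu P$ and $\mu>1$. By (13), $\mathcal F(\delta P)\succeq\delta P$ for small $\delta>0$. Monotonicity then gives $D\succeq\delta P$.

Put $\Xi=\mathcal KD-D$. By (13), $0\preceq\Xi\preceq(d-1)D$. The inequality $\sum x_l-1+\prod(1-x_l)\le\sum_{l<m}x_lx_m$, valid for $x_l\in[0,1]$, gives $(D,\Xi)\le d^3\tau$. Therefore

$$(\Xi,\Xi)\le(d-1)(D,\Xi)\le d^4\tau.$$

If $\tau=0$, then $\Xi=0$, so $D=\mathcal K^tD\succeq\delta\mu^tP$ for every $t$. This is impossible, which proves (17). It also shows that every profile is stable when $d=2$.

Suppose now that $f(B)=\Psi(B)$. Pass to a subsequence along which $f_N(B)\to\Psi(B)$, and let $V$ be a maximizing frame. Fix $t$. Let $B^t$ be a profile of $P_tB[V]$, with $L_j^{t+1}$ in the role of $E_j$. Since $W'$ is independent of these spaces, (10) gives

$$\langle W',P_tB[V]\rangle\le f(B^t)+o(1).$$

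Moreover,

$$\Psi(B^t)=\sum_j\sqrt{c_j}\,\big\|(V_j-V_j^{t+1})\big(Z_j(V)-Z_j(V^t)\big)^\top\big\|_*.$$

By duality, the $j$-th nuclear norm equals $\langle\tilde O_j(Z_j(V)-Z_j(V^t)),V_j\rangle$ for a contraction $\tilde O_j$ with range in $\mathcal H_j\ominus L_j^{t+1}$. Put

$$Y_j=O_jZ_j(V^t)+\tilde O_j\big(Z_j(V)-Z_j(V^t)\big).$$

The two terms have orthogonal ranges, as do $Z_j(V^t)$ and $Z_j(V)-Z_j(V^t)$. Hence $Y_j^\top Y_j\preceq\rho_j$. Expanding a square then gives

$$\langle Y_j,V_j\rangle\le\operatorname{tr}\rho_j^{1/2}-\tfrac12\big\|(Y_j-V_j\rho_j^{1/2})\rho_j^{-1/4}\big\|^2.$$

Substituting in (15), we find

$$f_N(B)\le\Psi(B)-\frac12\sum_j\sqrt{c_j}\,\big\|(Y_j-V_j\rho_j^{1/2})\rho_j^{-1/4}\big\|^2-\big(\Psi(B^t)-f(B^t)\big)+o(1).\tag{18}$$

Both subtracted terms are nonnegative, so both tend to $0$ for every fixed $t$.

Projecting $Y_j-V_j\rho_j^{1/2}$ on $L_j^{t+1}$ shows that $V_j^{t+1}=O_jZ_j(V^t)\rho_j^{-1/2}+o(1)$. Since $V^0=0=m^0$, induction gives $V^t=m^t+o(1)$ for every $t$.

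The part of $P_tB[V]$ with exactly one index outside $L^{t+1}$ has another index in $L^{t+1}\ominus L^t$. The part with at least three indices outside $L^{t+1}$ is the same as for $B[V]$. Since $D^{t+1}\succeq D$, it follows that

$$w_1(B^t)\le K\sum_j\operatorname{tr}(D_j^t-D_j^{t+1})+o(1),\qquad\sum_{i\ge3}w_i(B^t)\ge\tau-o(1),$$

with $K$ independent of $t$. For a large fixed $t$, we thus have $\sum_{i\ge1}(i-2)w_i(B^t)\ge\tau/2$ with probability tending to $1$. By (11) with $y$ small, $\Psi(B^t)-f(B^t)$ is then bounded away from $0$. This contradicts (18). Hence $f(B)<\Psi(B)$, and (10) concludes the proof. ∎

### A.4. Proof of Theorems 2 and 4

Theorem 2 is the case $\Lambda=1$. Since $\langle\Lambda W,B[V]\rangle=\langle W,(\Lambda B)[V]\rangle$,

$$e_N(B):=\min_V\|T-B[V]\|^2-\|T-S\|^2=\|B-S\|^2-2f_N(\Lambda B)+2\langle\Lambda W,S\rangle.$$

The last term tends to $0$. By Step 0, $f_N(\Lambda B)\le K\|B\|$ for large $N$, so minimizers stay in a bounded set.

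Put $L^+(B)=\|B-S\|^2-2f(\Lambda B)$. By (10), $e_N(B)\ge L^+(B)-o(1)$ uniformly on bounded sets. The function $L^+$ is continuous and coercive. By Theorem 1, $L^+\ge L$, with equality exactly when $\Lambda B$ is stable, and at such a profile $e_N(B)\to L(B)$.

If some minimizer of $L$ is stable, then $\min L^+=\min L$, and the minimizers of $L^+$ are exactly the stable minimizers of $L$. This gives part 1. Otherwise $\min L^+>\min L$, which gives part 2.

For part 3, minimize $e_N(B)$ over a small closed $\mathbb G$-invariant neighborhood of $\mathbb GB_*$ in $\mathcal B$. The same argument shows that the minimizers converge to the orbit, so they are eventually interior. The profile of a tensor depends continuously on it modulo $\mathbb G$, by compactness of the set of frames. The corresponding tensors are therefore local minimizers. ∎

### A.5. Proof of Proposition 1

We treat general $\Lambda$. Let $\sigma$ be the smallest nonzero singular value of the unfoldings of $S$. By the Cauchy–Schwarz inequality, $\Psi(\Lambda B)\le v_+\sqrt{dr}\,\|B-S\|$. A minimizer satisfies $L(B)\le L(S)=0$, so

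$$\|B-S\|\le2v_+\sqrt{dr}<\sigma.\tag{19}$$

Thus $B$ has full multilinear rank. Write $B=(\otimes U_k)C$ with isometries $U_k$.

Since $(I-U_kU_k^\top)S_{(k)}=(I-U_kU_k^\top)(S-B)_{(k)}$, the largest principal angle between the mode-$k$ spans of $B$ and $S$ has sine at most $\|B-S\|/\sigma$. The free part of $U_k$ therefore has squared operator norm at most

$$\vartheta=\|B-S\|^2/\sigma^2<v_-^2/(dv_+^2).$$

For $l\ne k(j)$, this gives $(I^{[l]}B)_jB_j^\top\preceq\vartheta\,B_jB_j^\top$, where $I^{[l]}$ is the projection on the free summands of mode $l$.

Replacing $B$ by $\Lambda B$ multiplies the left side by at most $v_+^2$ and the right side by at least $v_-^2$, in the psd order. The operator $\mathcal K$ of $\Lambda B$ thus satisfies $\mathcal K(I)\preceq\frac{d-1}dI$. Its spectral radius is less than $1$. ∎

### A.6. Proof of Theorem 3

We may vary the $U_k$ freely, without keeping them isometric. Let $N_k$ be the free part of $U_k$, an $r_k\times r_k$ matrix, and put

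$$\Gamma_k(U)=\big((\otimes_{l\ne k}U_l^\top U_l)C\big)_{(k)}C_{(k)}^\top\succ0.$$

Then $\rho_k=N_k\Gamma_k(U)N_k^\top$.

The matrix $N_k$ is invertible. Otherwise, add $\varepsilon uw^\top$ to it, with unit vectors $u\perp\operatorname{ran}N_k$ and $w\in\ker N_k$. This adds $\varepsilon^2ww^\top$ to both $N_k^\top N_k$ and $U_k^\top U_k$. It raises the rank of $\rho_k$ and increases $\operatorname{tr}\rho_k^{1/2}$ by order $\varepsilon$. It does not decrease the other $\rho_l$, and it changes $\|B-S\|^2$ by $O(\varepsilon^2)$. So $L$ decreases, a contradiction.

Hence $L$ is smooth in $(U,C)$ near our point, and

$$2\sqrt{c_k}\operatorname{tr}\rho_k^{1/2}=\min_{G_k\succ0}\big\{\operatorname{tr}(N_k^\top N_kG_k^{-1})+c_k\operatorname{tr}(G_k\Gamma_k(U))\big\}.$$

The minimizer is characterized by $N_k^\top N_k=c_kG_k\Gamma_kG_k$, which is the first equation in (6). Differentiating $L$ in $N_k$ and in $M_k$, with $G$ held at its optimum, gives

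$$N_k\big(\Gamma_k-\mathcal S(G)_k-G_k^{-1}\big)=0,\qquad M_k\big(\Gamma_k-\mathcal S(G)_k\big)=\big((\otimes_{l\ne k}M_l^\top)S\big)_{(k)}C_{(k)}^\top.$$

These yield (5) and the rest of (6). In the Tucker format, differentiating in $C$ gives (7). The same differentiation with $C$ the diagonal tensor of ones and $U_k=F_k$ gives the system (9).

Squaring verifies that $\rho_k^{1/2}=c_k^{-1/2}N_kG_k^{-1}N_k^\top$. The substitution $c_kH_k=N_k^\top D_kN_k$ then turns (4) into (8).

Finally, $\mathcal S$ preserves the psd cone, so the iteration increases to a solution $G'\preceq G$ of (5). Put $H=G-G'$, so that $\mathcal S(H)_k=G_k'^{-1}-G_k^{-1}$. Let $x_{ka}\in(0,1]$ be the eigenvalues of $G_k^{-1}G_k'$. Then (8) reads

$$\sum_{k,a}c_k\frac{(1-x_{ka})^2}{x_{ka}}\le\sum_{k,a}c_k(1-x_{ka})^2,$$

which forces $G'=G$. ∎

### A.7. Proof of Corollary 1

Under the hypotheses of Proposition 1, Appendix A.5 shows that the spectral radius of $\mathcal K$ is below $1$ and that $\vartheta<1$. So (8) is strict and the $M_k$ are invertible.

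By Theorem 2, every subsequence has a further subsequence along which $\hat C$ and the parts of the $\hat U_k$ in $E_k$ converge to the data $(C,M)$ of a minimizer. Strictness in (8) makes the linearization of (5) in $G$ invertible. By the implicit function theorem, equation (5) for $\hat C$ has a solution that converges to $G$ and still satisfies (8). By the last paragraph of Appendix A.6, this solution is $\hat G$.

Now (6) gives $\hat J_k\to M_k^\top M_k$. Since $M_k(M_k^\top M_k)^{-1/2}$ is orthogonal, (7) gives the second assertion. ∎

### A.8. Proof of Corollary 2

In orthonormal bases of the planes spanned by $x_k$ and $y_k$,

$$S_0=a\,e_{000}+b_1e_{100}+b_2e_{010}+b_3e_{001},\qquad a=\sum_k\langle x_k,y_k\rangle,\qquad ab_1b_2b_3\ne0.$$

Let $\operatorname{Det}$ be Cayley's hyperdeterminant. Applying matrices in the three modes multiplies it by the squares of their determinants, and a real $2\times2\times2$ tensor with $\operatorname{Det}>0$ has rank two [8]. From its formula,

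$$\operatorname{Det}S_0=0,\qquad\nabla\operatorname{Det}(S_0)=4b_1b_2b_3\,e_{111}.$$

Take the Tucker format $(2,2,2)$ and $\beta$ large, so that Proposition 1 applies. It suffices to show that the core $C$ of every minimizer has $\operatorname{Det}C>0$. Indeed, Theorem 2 then shows that $\hat A$ has rank two for large $N$, and the Tucker format contains every tensor of rank two.

Choose bases in which the $M_k$ are symmetric positive definite, and put $\Gamma_k^0=(S_0)_{(k)}(S_0)_{(k)}^\top$. Appendix A.5 gives $M_k=I+O(\beta^{-2})$ and $C=\beta S_0+O(1)$. Then (6) gives $G_k=O(\beta^{-2})$, and (5) gives

$$G_k=\beta^{-2}(\Gamma_k^0)^{-1}+O(\beta^{-3}).$$

Put $Y=\sum c_kG^{[k]}$ and $S'=(\otimes M_k)S_0$. By (7),

$$C/\beta=(1-Y)^{-1}S'=e^YS'+\tfrac12Y^2S'+O(\beta^{-6}).$$

Since $e^Y=\otimes_ke^{c_kG_k}$, we have $\operatorname{Det}(e^YS')=0$. The off-diagonal entry of $(\Gamma_k^0)^{-1}$ is $-ab_k/\det\Gamma_k^0$. Computing the $111$ entry of $Y^2S_0$, we obtain

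$$\operatorname{Det}(C/\beta)=\frac{4a^2(b_1b_2b_3)^2}{\beta^4}\sum_{k<l}\frac{c_kc_l}{\det\Gamma_k^0\,\det\Gamma_l^0}+O(\beta^{-5}),$$

which is positive for large $\beta$. ∎
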